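\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bz}{\mathbf{z}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[Cranks and the heat equation]{Cranks for $k$-colored partitions via the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rolen, Tripp, Wagner, and Wilson found crank functions that explain most of the known
Ramanujan-type congruences for $k$-colored partitions. Their proof takes the rank two
Macdonald identities as input and examines the resulting Weyl group sums one root system at
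a time. We give a short, self-contained proof of their theorem that uses no sum-to-product
identity and no modularity. Liouville's theorem shows that the relevant infinite products
satisfy a heat equation. At an inert prime, this equation gives the coefficients in
question an extra period, which carries an obvious zero to the required root of unity.
\end{abstract}

\maketitle

\section{Introduction}

The partition function $p(n)$ satisfies Ramanujan's congruences
\begin{align*}
p(5n+4)&\equiv0\pmod 5,\\
p(7n+5)&\equiv0\pmod 7,\\
p(11n+6)&\equiv0\pmod{11}.
\end{align*}
Dyson \cite{Dyson} proposed to explain each of them by a statistic that sorts the
partitions into classes of equal size. His rank does this for the first two \cite{ASD},
and the crank of Andrews and Garvan \cite{AG,Garvan} does it for all three.

To write down the generating function of the crank, let $e(u):=e^{2\pi iu}$,
$\zeta:=e(z)$, and $q:=e(\tau)$ with $\operatorname{Im}\tau>0$. Put
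$(a)_\infty:=(a;q)_\infty:=\prod_{n\ge0}(1-aq^n)$. A symbol containing $\pm$ stands for the
product over both signs. The generating function is
\[
\CC(z;\tau):=\frac{(q)_\infty}{(\zeta^{\pm1}q)_\infty}.
\]
Throughout, $\ell\ge5$ is a prime, $\Phi_\ell$ is the $\ell$-th cyclotomic polynomial, and
$[q^r]$ extracts the coefficient of $q^r$. A statistic is equidistributed modulo $\ell$
exactly when $\Phi_\ell(\zeta)$ divides the corresponding coefficient of its generating
function.

The number $p_k(n)$ of $k$-colored partitions of $n$ is given by
$\sum_n p_k(n)q^n=(q)_\infty^{-k}$. Choose $\delta_{k,\ell}$ with
$24\delta_{k,\ell}\equiv k\pmod\ell$. The following congruences are due to Boylan
\cite{Boylan} and to Dawsey and Wagner \cite{DW}. We quote them only to specify the
progressions that we consider.

\begin{Thm}[Boylan, Dawsey--Wagner]\label{BDW}
Suppose that $\ell\mid k+h$, where one of the following holds:
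\begin{enumerate}
\item $h\in\{4,8,14\}$ and $\ell\equiv2\pmod3$;
\item $h\in\{6,10\}$ and $\ell\equiv3\pmod4$;
\item $h=26$ and $\ell\equiv11\pmod{12}$.
\end{enumerate}
Then $p_k(\ell n+\delta_{k,\ell})\equiv0\pmod\ell$ for all $n\geq0$.
\end{Thm}

Rolen, Tripp, Wagner, and Wilson \cite{RTWW} refine $(q)_\infty^{-k}$ in two ways:
\begin{equation}\label{cranks}
\begin{aligned}
\CC_k^{(1)}(z;\tau)&:=\CC(0;\tau)^{\lfloor k/2\rfloor}
 \prod_{\substack{1\le a\le k\\ a\equiv k\ (\mathrm{mod}\ 2)}}\CC(az;\tau),\\
\CC_k^{(2)}(z;\tau)&:=\CC_k^{(1)}(z;\tau)\,\frac{\CC((k+2)z;\tau)}{\CC(kz;\tau)}.
\end{aligned}
\end{equation}
Their crank generating function $\CC_k$ is $\CC_k^{(2)}$ if $k+14$ has an odd prime factor
$p\equiv2\pmod3$, and $\CC_k^{(1)}$ otherwise. The purpose of this paper is to give a
simpler proof of their main theorem.

\begin{Thm}[Rolen--Tripp--Wagner--Wilson]\label{MainThm}
Let $k\geq1$ and $\ell$ satisfy the hypothesis of Theorem~\ref{BDW} for some $h$, and
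assume the following.
\begin{enumerate}
\item[(i)] If $\ell\equiv2\pmod3$ and $\ell\mid k+8$, then $k+14$ has no odd prime factor
$p\equiv2\pmod3$.
\item[(ii)] If $\ell\equiv11\pmod{12}$, then $\ell\nmid k+26$.
\end{enumerate}
Then for all $n\ge0$,
\[
\Phi_\ell(\zeta)\ \Big|\ \left[q^{\ell n+\delta_{k,\ell}}\right]\CC_k(z;\tau).
\]
\end{Thm}

As in \cite{RTWW}, we begin from the fact that at an $\ell$-th root of unity, $\CC_k$ is
essentially a theta block $\phi$ divided by a series in $q^\ell$. The difficulty is to show
that certain coefficients of $\phi$ vanish there. In \cite{RTWW}, this is done by expanding
$\phi$ with the Macdonald identities \cite{Macdonald}, in the form given by Gritsenko,
Skoruppa, and Zagier \cite{GSZ}, and finding the cancellation in each case separately. The
related cranks in \cite{BGRT,Wagner} are also treated with sum-to-product identities.

We observe that the expansion is not needed. It suffices to know that $\phi$ satisfies a
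heat equation and vanishes on a single line, and both facts can be read from the product.
One argument then covers $h=6,8,10,14$, and $h=4$ turns out to be a specialization of
$h=8$. We do not use even the Jacobi triple product or the pentagonal number theorem.

\begin{rmk}
The reduction in Lemma~\ref{reduction} and the choice of theta blocks are taken from
\cite{RTWW}, although we prove all that we use. For $k=1$, this reduction goes back to
Garvan \cite{Garvan}. The use of inert primes for these powers of $\eta$ is classical (see
Winquist \cite{Winquist} and Serre \cite{Serre}), and Wagner \cite{Wagner} describes the
same theta blocks in terms of imaginary quadratic fields.
\end{rmk}

\begin{rmk}
The heat equation in Lemma~\ref{heat} is not new. It follows from the Macdonald identities
and corresponds to the Casimir step in Kac's proof of them \cite[Chapter 10]{Kac}. Fegan
\cite{Fegan} derived Macdonald's $\eta$-function identities from the heat equation on a
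compact Lie group. Our direct proof uses two devices familiar from the theory of the
Knizhnik--Zamolodchikov--Bernard equation: showing that an elliptic function has no poles,
and expanding at the origin to determine a function of $\tau$. See \cite{CEE} for what
amounts to the case $h=8$, and \cite[Section 6]{FSV} for the second device.
\end{rmk}

Section~\ref{Prelim} introduces the four theta blocks. Section~\ref{wt1} proves the heat
equation and deduces the vanishing of coefficients, and Section~\ref{MainSec} applies this
to the cranks. Section~\ref{Examples} illustrates the argument for small $k$.

\subsection{Questions for further study}
\begin{enumerate}
\item Lemma~\ref{reduction} is valid for $h=26$ as well. Can the weights in \eqref{cranks}
be changed so that a differential equation controls the resulting product?
\item The case $h=4$ comes from evaluating a theta block at a half-period. Can the shifted
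theta blocks in \cite[Section 5]{RTWW} all be handled in this way?
\end{enumerate}

\section{Preliminaries on theta blocks}\label{Prelim}

We define the eta and theta functions by their products:
\[
\eta(\tau):=q^{1/24}(q)_\infty,\qquad
\theta(u;\tau):=2i\sin(\pi u)\,q^{1/8}(q)_\infty\,(e(\pm u)q)_\infty .
\]
As a function of $u$, $\theta$ is odd and entire. Its zeros are simple and form the lattice
$\Z\tau+\Z$. Shifting the index in the product gives
\begin{equation}\label{shift}
\theta(u+a\tau+b;\tau)=(-1)^{a+b}\,e\!\left(-au-\tfrac12a^2\tau\right)\theta(u;\tau)
\qquad(a,b\in\Z).
\end{equation}
Next, we have $(1-e(u)q^n)(1-e(-u)q^n)=(1-q^n)^2-(2\pi iu)^2q^n+O(u^4)$ and
\[
\frac1{24}-\sum_{n\ge1}\frac{q^n}{(1-q^n)^2}
=\frac1{24}-\sum_{n\ge1}\frac{nq^n}{1-q^n}=\frac1{2\pi i}\frac{\eta'}{\eta}.
\]
Together with the Taylor series of the sine, these give
\begin{equation}\label{taylor}
\theta(u;\tau)=2\pi i\,u\,\eta^3\left(1+2\pi i\,\frac{\eta'}{\eta}\,u^2+O(u^4)\right).
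\end{equation}

For $h\in\{6,8,10,14\}$, let $\omega$ and $R$ be as in Table~\ref{roots}, and put
$\OO:=\Z[\omega]$. The set $R\cup-R$ consists of all elements of $\OO$ with the listed
norms. (These are the root systems $A_1\oplus A_1$, $A_2$, $B_2$, and $G_2$, but we need
none of their theory.) Set
\[
N:=|R|,\qquad m:=\frac12\sum_{\alpha\in R}|\alpha|^2,
\]
so that $h=2N+2$ and $2m\in\Z$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccl}
\hline
$h$&$\omega$&norms&$R$\\
\hline
$6$&$i$&$1$&$1,\ \omega$\\
$8$&$e(1/3)$&$1$&$1,\ \omega,\ \omega+1$\\
$10$&$i$&$1,2$&$1,\ \omega,\ \omega+1,\ \omega-1$\\
$14$&$e(1/3)$&$1,3$&$1,\ \omega,\ \omega+1,\ \omega-1,\ \omega+2,\ 2\omega+1$\\
\hline
\end{tabular}
\medskip
\caption{The sets $R\subset\OO$.}\label{roots}
\end{table}

We regard the elements of $\OO$ as vectors in the plane $\R^2$, and extend the dot product
bilinearly to $\C^2$. For $\bz\in\C^2$, define coordinates $x,y$ by
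\[
(a+b\omega)\cdot\bz=ax+by\qquad(a,b\in\Z),
\]
and let $L\subset\R^2$ be the lattice on which $x,y\in\Z$. We need three facts about $R$.

\begin{enumerate}
\item[(R1)] \emph{For each $\alpha\in R$ we have $\alpha\cdot L=\Z$.}
Indeed, $\alpha=a+b\omega$ with $a=1$ or $b=1$.

\item[(R2)] \emph{For $\bz,\bz'\in\C^2$ we have
$\sum_{\alpha\in R}(\alpha\cdot\bz)(\alpha\cdot\bz')=m\,\bz\cdot\bz'$.}
The real symmetric matrix $\sum_{\alpha}\alpha\alpha^T$ commutes with the rotation by
$\omega$, which preserves no line in $\R^2$. Hence this matrix is scalar, and its trace is
$2m$.

\item[(R3)] \emph{For each $\alpha\in R$, the reflection $\sigma_\alpha$ in the line
$\alpha^\perp$ preserves $R\cup-R$.}
In complex notation, it is $\lambda\mapsto-(\alpha/\bar\alpha)\bar\lambda$. Here
$\alpha/\bar\alpha$ is a unit of $\OO$, since $\alpha$ is a unit times $1$, $1+i$, or
$\sqrt{-3}$.
\end{enumerate}

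The theta block attached to $R$ is
\begin{equation}\label{block}
\phi(\bz;\tau):=\eta(\tau)^{2-N}\prod_{\alpha\in R}\theta(\alpha\cdot\bz;\tau)
=q^{h/24}\,F_h(x,y)\prod_{\alpha\in R}2i\sin(\pi\,\alpha\cdot\bz),
\end{equation}
where
\[
F_h(x,y):=(q)_\infty^2\prod_{\alpha\in R}(e(\pm\alpha\cdot\bz)q)_\infty .
\]

\section{Weight \texorpdfstring{$1$}{1} theta blocks and the heat equation}\label{wt1}

Fix $h\in\{6,8,10,14\}$. Let $\Delta=\nabla\cdot\nabla$ be the Laplacian in $\bz$, taken in
orthonormal coordinates, and let
\[
D:=\Delta-4\pi i\,m\,\frac{\partial}{\partial\tau}.
\]

\begin{Lemma}\label{heat}
We have $D\phi=0$.
\end{Lemma}

\begin{proof}
\emph{The quotient $D\phi/\phi$ is periodic.} For $v,w\in L$, define
\[
(Tf)(\bz;\tau):=e\!\left(m\,v\cdot\bz+\tfrac12m|v|^2\tau\right)f(\bz+\tau v+w;\tau).
\]
By \eqref{shift} and (R2), we have $T\phi=\pm\phi$. By the chain rule, the two differences
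$\Delta Tf-T\Delta f$ and $4\pi im(\partial_\tau Tf-T\partial_\tau f)$ are both equal to
\[
T\left(4\pi im\,v\cdot\nabla f-4\pi^2m^2|v|^2f\right).
\]
Hence $D$ commutes with $T$, so $T(D\phi)=\pm D\phi$ with the same sign as for $\phi$.
Therefore $D\phi/\phi$ has periods $1$ and $\tau$ in each of $x$ and $y$.

\smallskip
\emph{The quotient is constant in $\bz$.} Fix $\tau$. The zero set of $\phi$ consists of
the lines $\alpha\cdot\bz=a\tau+b$ with $\alpha\in R$ and $a,b\in\Z$. No two elements of
$R$ are proportional, so these lines are distinct and each has multiplicity one. Since
$\theta$ is odd, (R3) gives $\phi\circ\sigma_\alpha=\pm\phi$, with a sign independent of
$\tau$. The sign is negative, because $\phi$ vanishes to odd order along the mirror
$\alpha\cdot\bz=0$. As $D$ commutes with reflections, $D\phi$ is also odd under
$\sigma_\alpha$, and so it vanishes on the mirror. By (R1) and the relation
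$T(D\phi)=\pm D\phi$, it vanishes on every line $\alpha\cdot\bz=a\tau+b$.

For all $y$ outside a countable set, $\phi$ has only simple zeros as a function of $x$.
Then $D\phi/\phi$ is an elliptic function of $x$ without poles, hence constant in $x$ by
Liouville's theorem. The same holds with $x$ and $y$ exchanged. By continuity, both partial
derivatives of $D\phi/\phi$ vanish identically, and so $D\phi=c(\tau)\phi$.

\smallskip
\emph{The constant is zero.} Let $P(\bz):=\prod_{\alpha\in R}\alpha\cdot\bz$, which is
homogeneous of degree $N$. By \eqref{taylor} and (R2), the Taylor expansion of $\phi$ at
$\bz=0$ is
\[
\phi=(2\pi i)^N\eta^h\left(P+2\pi im\,\frac{\eta'}{\eta}\,(\bz\cdot\bz)P
+\text{terms of degree at least }N+4\right).
\]
Comparing terms of degree $N-2$ in $D\phi=c\phi$ gives $\Delta P=0$. Consequently,
\[
\Delta\big((\bz\cdot\bz)P\big)=4P+4\,\bz\cdot\nabla P=(4+4N)P=2hP.
\]
Comparing terms of degree $N$ now gives
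\[
c=2\pi im\,\frac{\eta'}{\eta}\cdot2h-4\pi im\cdot h\,\frac{\eta'}{\eta}=0.\qedhere
\]
\end{proof}

The vanishing of coefficients follows quickly.

\begin{Lemma}\label{vanishing}
Let $\ell\equiv2\pmod3$ if $h\in\{8,14\}$, and let $\ell\equiv3\pmod4$ if $h\in\{6,10\}$.
Suppose that $x\in\frac2\ell\Z$ and that $\alpha\cdot\bz\notin\Z$ for all $\alpha\in R$.
Then
\[
[q^r]F_h(x,y)=0\qquad\text{whenever }\ell\mid24r+h.
\]
\end{Lemma}

\begin{proof}
For arbitrary $x,y$, write $\phi=\sum_{r\ge0}f_r(x,y)q^{r+h/24}$. By \eqref{block}, $f_r$
is a finite linear combination of exponentials $e(\frac12\mu\cdot\bz)$ with $\mu\in\OO$.
The operator $D$ multiplies $e(\frac12\mu\cdot\bz)q^{r+h/24}$ by
$\frac{\pi^2}{3}\left(m(24r+h)-3|\mu|^2\right)$. By Lemma~\ref{heat}, every $\mu$ that
occurs in $f_r$ therefore satisfies
\begin{equation}\label{norm}
6\,\mu\bar\mu=2m\,(24r+h).
\end{equation}

Suppose that $\ell\mid24r+h$, so that $\ell\mid\mu\bar\mu$. The congruence condition on
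$\ell$ says that $\ell$ remains prime in $\OO$. Hence $\mu=\ell(a+b\omega)$ with
$a,b\in\Z$, and $e(\frac12\mu\cdot\bz)=e(\frac\ell2(ax+by))$. It follows that $f_r$ has
period $2/\ell$ in $x$. But $f_r(0,y)=0$, since $\theta(x;\tau)$ is a factor of $\phi$.
Thus $f_r(x,y)=0$ for all $x\in\frac2\ell\Z$. Finally, we divide by the sines in
\eqref{block}, which are nonzero by hypothesis.
\end{proof}

\section{Proof of Theorem \ref{MainThm}}\label{MainSec}

Put $\xi:=e(1/\ell)$. The coefficients of the cranks \eqref{cranks} lie in
$\Z[\zeta,\zeta^{-1}]$, so such a coefficient is divisible by $\Phi_\ell(\zeta)$ if and only
if it vanishes at $\zeta=\xi$. We first evaluate the cranks at this point. For a finite set
$S$ of integers, let
\[
G_S(q):=(q)_\infty^2\prod_{s\in S}(\xi^{\pm2s}q)_\infty .
\]

\begin{Lemma}\label{reduction}
Suppose that $k+h=\ell t$, where $h=2N+2$ and $N\ge1$. Let $S_1:=\{1,\dots,N\}$ and
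$S_2:=\{1,\dots,N-1\}\cup\{N+1\}$. Then for $j\in\{1,2\}$,
\[
\CC_k^{(j)}(1/\ell;\tau)=\frac{G_{S_j}(q)}{(q^\ell;q^\ell)_\infty^t}.
\]
\end{Lemma}

\begin{proof}
For either parity of $k$, the definition \eqref{cranks} reads
\[
\CC_k^{(1)}(z;\tau)=\frac{(q)_\infty}
{(\zeta^{-k}q)_\infty(\zeta^{-k+2}q)_\infty\cdots(\zeta^{k}q)_\infty}.
\]
Set $\zeta=\xi$, and multiply the numerator and denominator by the next $h-1$ factors of
this progression. Their exponents $k+2,k+4,\dots,k+2h-2$ are congruent to
$-2N,-2N+2,\dots,2N$ modulo $\ell$, so the numerator becomes $G_{S_1}(q)$. The denominator
now has $\ell t$ exponents in a progression of difference $2$, and these meet each residue
class $t$ times. Since $\prod_{a\bmod\ell}(1-\xi^aX)=1-X^\ell$, the denominator equals
$(q^\ell;q^\ell)_\infty^t$.

To pass to $j=2$, multiply by $(\xi^{\pm k}q)_\infty/(\xi^{\pm(k+2)}q)_\infty$. As
$k\equiv-2(N+1)$ and $k+2\equiv-2N$ modulo $\ell$, this replaces $s=N$ by $s=N+1$.
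\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Write $\CC_k=\CC_k^{(j)}$, and take $h$ as in Theorem~\ref{BDW}. By (ii), $h\ne26$. If
$h=8$, then $j=1$ by (i). If $h=14$, then $j=2$ by the definition of $\CC_k$. We may also
assume that $(\ell,h)\ne(5,14)$, since in that case $5\mid k+4$ and we can take $h=4$
instead.

The condition $r\equiv\delta_{k,\ell}\pmod\ell$ is equivalent to $\ell\mid24r+h$. The
denominator in Lemma~\ref{reduction} is a series in $q^\ell$, so it suffices to show that
\begin{equation}\label{goal}
[q^r]G_{S_j}(q)=0\qquad\text{whenever }\ell\mid24r+h.
\end{equation}

First let $h\ne4$. Table~\ref{points} gives a point $(x,y)=(a,b)$ at which the values
$\alpha\cdot\bz$, for $\alpha\in R$, are exactly the elements of $S_j$. Thus
\[
G_{S_j}(q)=F_h(2a/\ell,\,2b/\ell).
\]
None of these values is divisible by $\ell$, because $\ell\ge7$ when $h=10$ and
$\ell\ge11$ when $h=14$. Hence Lemma~\ref{vanishing} gives \eqref{goal}.

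\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cccl}
\hline
$h$&$j$&$(a,b)$&values of $\alpha\cdot\bz$\\
\hline
$6$&$1$&$(1,2)$&$1,2$\\
$6$&$2$&$(1,3)$&$1,3$\\
$8$&$1$&$(1,2)$&$1,2,3$\\
$10$&$1$&$(1,3)$&$1,3,4,2$\\
$10$&$2$&$(2,3)$&$2,3,5,1$\\
$14$&$2$&$(1,3)$&$1,3,4,2,5,7$\\
\hline
\end{tabular}
\medskip
\caption{The sets $S_j$, listed in the order of Table~\ref{roots}.}\label{points}
\end{table}

Now let $h=4$, so that $S_j=\{j\}$ and $\ell\equiv2\pmod3$. Since
$(u)_\infty(-u)_\infty=(u^2;q^2)_\infty$, we have
\[
F_8(2j/\ell,\,1/2)=(q)_\infty^2(-q)_\infty^2\,(\xi^{\pm2j}q)_\infty(-\xi^{\pm2j}q)_\infty
=G_{S_j}(q^2).
\]
None of $2j/\ell$, $1/2$, and $2j/\ell+1/2$ is an integer. If $\ell\mid24r+4$, then
$\ell\mid24(2r)+8$, so the coefficient of $q^{2r}$ in this product vanishes by
Lemma~\ref{vanishing}. This is \eqref{goal}, and the proof is complete.
\end{proof}

\section{Examples and discussion}\label{Examples}

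Condition (i) and the definition of $\CC_k$ served only to exclude $(h,j)=(8,2)$ and
$(h,j)=(14,1)$. So for every $k$, the argument shows that $\CC_k^{(1)}$ explains the
congruences with $h\in\{4,6,8,10\}$, and that $\CC_k^{(2)}$ explains those with
$h\in\{4,6,10,14\}$. Setting $\zeta=1$ recovers parts (1) and (2) of Theorem~\ref{BDW}.

\subsection{\texorpdfstring{$k=1$}{k=1}}
Here $\CC_1^{(1)}=\CC$, and the pairs $(\ell,h)=(5,4)$, $(7,6)$, $(11,10)$ give the
equidistribution of the ordinary crank in Ramanujan's three progressions. The case
$\ell=11$ is obtained without Winquist's identity. The pair $(5,14)$ also occurs, and shows
why we set it aside in the proof: since $5\in S_2$, the theta block for $h=14$ is
identically zero in $\tau$ at the relevant point, and one cannot divide by its sine factors.

\subsection{\texorpdfstring{$k=3$}{k=3}}
Take $\ell=17$ and $h=14$, so that $\delta_{3,17}=15$. We have
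\[
\CC_3(z;\tau)=\frac{(q)_\infty}{(\zeta^{\pm1}q)_\infty(\zeta^{\pm5}q)_\infty},\qquad
\CC_3(1/17;\tau)=\frac{F_{14}(2/17,\,6/17)}{(q^{17};q^{17})_\infty},
\]
and \eqref{norm} becomes $\mu\bar\mu=48r+28$. For $r=15$, the right side is
$4\cdot11\cdot17$, which is not a norm, so $f_{15}$ is identically zero. For
$r=168=17\cdot9+15$, the right side is $28\cdot17^2$, and there are solutions such as
$\mu=17(4+6\omega)$. For coefficients like this one, \cite{RTWW} finds a cancellation among
the twelve terms of a Weyl group sum. In the present proof, the same vanishing is the
equality $f_{168}(2/17,y)=f_{168}(0,y)=0$.

\end{document}
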